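\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
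\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sg}{Sg}
\newcommand{\MFs}{\widetilde{\mathrm{MF}}}

\title[A short proof of the categorical wall-crossing formula]
{A short proof of the categorical wall-crossing formula on the resolved conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's wall-crossing formula for categorical
Donaldson-Thomas invariants of the resolved conifold, with the same order
of the semiorthogonal summands. Two resolutions of a vector bundle on
$\PP^1$ are compared through Kn\"orrer periodicity. This turns each
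wall-crossing into a single family of Grassmannian flips, so no formal
local analysis is needed. The decomposition for such a family is derived
from one Koszul complex and Bott's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and summary of the paper}
In this paper, we give a new proof of the main theorem of~\cite{Toda}.
That theorem lifts the Nagao-Nakajima wall-crossing formula~\cite{NN} for
Donaldson-Thomas (DT) invariants of the resolved conifold to a
semiorthogonal decomposition of categories of matrix factorizations.

The proof in~\cite{Toda} is local. Over the formal neighborhood of each
point of a good moduli space, the wall-crossing is identified with a
Grassmannian flip after a quadratic form is split off from the
super-potential. The flip and the quadratic form vary with the point, and
much of the work goes into showing that the local decompositions come from
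a global one.

Our observation is that the reduction can be made globally, by linear
algebra on $\PP^1$. The relevant quiver representations are vector bundles
$F$ on $\PP^1$ with a section and two maps $F\to F(-1)$. The conifold
quiver records the resolution of $F$ by $\oO(-1)$ and $\oO$. At the $m$-th
wall we resolve $F$ by $\oO(m-1)$ and $\oO(m)$ instead. This does not
change the categories of factorizations, and in the new coordinates the
wall-crossing is a Grassmannian flip over a smooth base.

\subsection{Categorical PT stable pair theory}
Let $X=\Tot_{\PP^1}(\oO(-1)^{\oplus 2})$, and let $P_n(X,\beta)$ be the
moduli space of Pandharipande-Thomas (PT) stable pairs~\cite{PT} on $X$ of
degree $\beta$ and Euler characteristic $n$. It is the critical locus of a
function on a smooth moduli space of quiver representations, and
$\mathcal{DT}(P_n(X,\beta))$ denotes the category of factorizations of this
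function (see Subsection~\ref{subsec:PT}). The wall-crossing formula has
the following consequence.

\begin{thm}[{\cite[Theorem~1.1]{Toda}}]\label{thm:PT}
The category $\mathcal{DT}(P_n(X,\beta))$ has a semiorthogonal
decomposition into $a_{n,\beta}$ copies of $\MF(\Spec\CC,0)$, where
\[
\sum_{n,\beta}a_{n,\beta}\,q^nt^{\beta}=\prod_{m\ge 1}(1+q^mt)^m .
\]
\end{thm}

\subsection{Categorical wall-crossing formula}
The framed conifold quiver $Q^{\dag}$ has vertices $\infty,0,1$ and arrows
$s\colon\infty\to 0$, $a_1,a_2\colon 0\to 1$ and $b_1,b_2\colon 1\to 0$.
We write $Q$ for the full subquiver on $\{0,1\}$. For $v=(v_0,v_1)$ and
vector spaces $V_i$ of dimension $v_i$, we set
\begin{align*}
\mM(v)&=\left[\bigl(V_0\oplus\Hom(V_0,V_1)^{\oplus 2}\oplus
\Hom(V_1,V_0)^{\oplus 2}\bigr)/\GL(V_0)\times\GL(V_1)\right],\\
w&=\Tr(a_1b_1a_2b_2-a_1b_2a_2b_1)\colon\mM(v)\to\Aff^1 .
\end{align*}
The stack $\mM(v)$ is empty if some $v_i$ is negative. For
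$\theta\in\mathbb{R}^2$, let $\mM^{\theta}(v)\subset\mM(v)$ be the
$\theta$-semistable locus. We consider positive multiples of
\begin{equation}\label{eq:theta}
\theta=(-\mu,1+\mu),\qquad \mu>-1 .
\end{equation}
For $m\ge 1$, the wall $W_m$ is the ray $\mu=m-1$. We take $\theta_+$ in
the adjacent chamber $m-1<\mu<m$, and $\theta_-$ in the adjacent chamber
$m-2<\mu<m-1$.

Let $\JJ_m$ be the set of integer sequences $j_{\bullet}=(j_1,\ldots,j_l)$
with $l\ge 0$ and $0\le j_1\le\cdots\le j_l\le m-l$. It has $\binom{m}{l}$
elements of length $l$. We write $j_{\bullet}\succ j'_{\bullet}$ if
$(j_1,\ldots,j_l,-1,-1,\ldots)$ is lexicographically larger than
$(j'_1,\ldots,j'_{l'},-1,-1,\ldots)$. Our goal is the following theorem.

\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{thm:main}
Let $m\ge 1$ and $s_m=(m,m-1)$. For every $v$ there is a semiorthogonal
decomposition
\[
\MF(\mM^{\theta_+}(v),w)=
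\left\langle\,\cC_{j_{\bullet}} : j_{\bullet}\in\JJ_m\,\right\rangle,
\qquad
\cC_{(j_1,\ldots,j_l)}\simeq\MF(\mM^{\theta_-}(v-ls_m),w),
\]
where $\Hom(\cC_{j_{\bullet}},\cC_{j'_{\bullet}})=0$ for
$j_{\bullet}\succ j'_{\bullet}$.
\end{thm}

As in~\cite{Toda}, these categories are $\ZZ/2$-periodic, and we do not
pass to idempotent completions.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
There are three steps.
\begin{enumerate}
\item A map of vector bundles $\partial\colon E^0\to E^1$ gives the
function $\langle y,\partial x\rangle$ on $E^0\oplus(E^1)^{\vee}$. Its
category of factorizations depends only on the quasi-isomorphism class of
$[E^0\to E^1]$ (Proposition~\ref{prop:qis}).
\item For vector bundles $A,B$, consider diagrams $A\to V\to B$ with $V$
of rank $d$. The derived category of the locus where $A\to V$ is surjective
decomposes into those of the loci where $V\to B$ is injective, for $V$ of
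ranks $d-l$ (Theorem~\ref{thm:flip}).
\item The pair $(\mM(v),w)$ arises, near the semistable critical points,
from a presentation of $\dR\Gamma(F)\oplus\dR\Hom(F,F(-1))$ as in (1).
A second presentation gives the situation of (2), with
$A=\CC^m\oplus U_1^{\oplus 2}$ and $B=U_1^{\oplus 2}$
(Proposition~\ref{prop:global}). The dimension of $U_1$ is the same for all
$v-ls_m$.
\end{enumerate}
We use the general facts on factorizations stated in
Theorems~\ref{thm:basic} and~\ref{thm:knorrer}, the standard formalism of
derived categories of quotient stacks, and classical theorems of Bott,
Kapranov and Kronecker. No result of~\cite{Toda} or~\cite{NN} is used. In
particular, we need neither the window theorem for Kempf-Ness
stratifications, nor \'etale slices and the equivariant Morse lemma, nor
the compatibility of Hall products with Kn\"orrer periodicity, nor a
passage from formal fibers to the whole moduli space.

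\subsection{Related works}
The quiver describing our second presentation was found by
Chuang-Jafferis~\cite{CJ} through repeated Seiberg duality.
Nagao-Nakajima~\cite[Section~4]{NN} proved that it gives the same moduli
spaces of stable objects, that is, the same critical loci.
Proposition~\ref{prop:global} lifts this to categories of factorizations,
and we have not found it in the literature. Step (1) is a $\ZZ/2$-periodic
form of a principle behind the definition of DT categories through Koszul
duality in~\cite{TodaBook}.

The decomposition in step (2) is due to Toda~\cite{Toda,TodaQuot}, building
on Donovan-Segal~\cite{DS} and
Ballard-Chidambaram-Favero-McFaddin-Vandermolen~\cite{BCFMV}. More general
versions were later proved by Jiang~\cite{Jiang}, using derived Schur
functors, and by Jiang-Zong~\cite{JZ}, using derived blow-ups and Clifford
relations. These can replace the corresponding step of~\cite{Toda}, but not
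the reduction to it. We include a short direct proof. Its subcategories,
functors and weight estimates are those of~\cite[Section~4]{Toda}, and the
use of a Koszul complex together with Bott's theorem comes
from~\cite{DS,SVdB}. The saving comes from the familiar indexing of
representations of $\GL_d$ by $d$-element subsets of $\ZZ$, which removes
the combinatorics of Young diagrams. For a general theory of decompositions
of quasi-symmetric stacks by Hall induction, see
Bu-P\u{a}durariu-Toda~\cite{BPT}.

Our embeddings are Hall products for the second quiver, transported by
Kn\"orrer equivalences. Theorem~\ref{thm:main} does not require comparing
them with the Hall products for $Q^{\dag}$ used in~\cite{Toda}, and we do
not make this comparison.

\subsection{Notation and Convention}
We work over $\CC$. A \emph{smooth stack} means a quotient $[Y/G]$, where
$Y$ is a smooth irreducible quasi-projective variety or is empty, and $G$
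is connected and reductive. We write $D^b(\yY)$ for the bounded derived
category of coherent sheaves, with its usual enhancement. Pull-backs and
push-forwards are derived, pull-backs of vector bundles are often left
implicit, and $\Hom^{\ast}$ denotes morphisms of all degrees. Recall that
the triangulated hull of a semiorthogonal sequence of thick subcategories
of $D^b(\yY)$ is again thick.

\section{Preliminary}
In this section, we recall what we need about factorizations and carry out
step~(1).

\subsection{The category of factorizations}
Let $w$ be a function on a smooth stack $\yY$. A factorization of $w$ is a
pair of maps of coherent sheaves $\eE_0\rightleftarrows\eE_1$ whose two
compositions are multiplication by $w$. The category $\MF(\yY,w)$ is the
Verdier quotient of the homotopy category of factorizations by the thick
subcategory generated by totalizations of short exact sequences.

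\begin{thm}[{\cite{Orl04}, \cite[Theorem~3.14, Corollary~5.3]{PV}}]
\label{thm:basic}
Suppose that $w$ is non-constant, and let $\yY_0=w^{-1}(0)$.
\begin{enumerate}
\item[(i)] There is an equivalence
$\MF(\yY,w)\simeq D^b(\yY_0)/\Perf(\yY_0)$.
\item[(ii)] If $\uU\subset\yY$ is open and contains $\Crit(w)$, then the
restriction $\MF(\yY,w)\to\MF(\uU,w)$ is an equivalence.
\end{enumerate}
\end{thm}

The function $w$ makes $D^b(\yY)$ linear over $\CC[t]$. The next lemma is
standard (cf.~\cite{Orl06,Pre,HLP}). We prove it in
Subsection~\ref{subsec:transfer}, to make clear that no idempotent
completion is involved.

\begin{lem}\label{lem:transfer}
Let $(\yY,w)$ and $(\yY_i,w_i)$, $1\le i\le r$, be smooth stacks with
non-constant functions. Suppose that
$D^b(\yY)=\langle D^b(\yY_1),\ldots,D^b(\yY_r)\rangle$, where the
embeddings are $\CC[t]$-linear functors of the enhancements. Then
\[
\MF(\yY,w)=\langle\MF(\yY_1,w_1),\ldots,\MF(\yY_r,w_r)\rangle .
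\]
\end{lem}

\subsection{Kn\"orrer periodicity}
We use Kn\"orrer periodicity in Hirano's form.

\begin{thm}[{\cite[Theorem~1.2]{Hir}}]\label{thm:knorrer}
Let $\sigma$ be a regular section of a vector bundle $\eE$ on a smooth
stack $\yY$, with zero locus $\zZ$. Let $w$ be a function on $\yY$ such
that $w|_{\zZ}\colon\zZ\to\Aff^1$ is flat. Then
\[
\MF(\zZ,w|_{\zZ})\simeq
\MF\bigl(\Tot(\eE^{\vee}),\,w+\langle y,\sigma\rangle\bigr),
\]
where $y$ is the fiber coordinate of $\eE^{\vee}$.
\end{thm}

Our functions vanish identically for a few dimension vectors. To treat all
cases at once, we set
\[
\MFs(\yY,w)=\MF(\yY\times\Aff^2,\,w+t_1t_2).
\]
The function $w+t_1t_2$ is always flat, so Theorem~\ref{thm:basic}~(ii) and
Theorem~\ref{thm:knorrer} hold for $\MFs$ with no hypothesis on $w$.
Moreover
\begin{equation}\label{eq:stab}
\MFs(\yY,w)\simeq\MF(\yY,w)\quad
\text{if $w$ is non-constant or }(\yY,w)=(\Spec\CC,0).
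\end{equation}
The first case is Theorem~\ref{thm:knorrer} for the section $t_1$ on
$\yY\times\Aff^1$, and the second is the classical description of the
factorizations of $t_1t_2$ (see~\cite{Kno}).

Let $E=[E^0\xrightarrow{\partial}E^1]$ be a complex of vector bundles in
degrees $0,1$ on a smooth stack $\bB$. We set
\begin{gather*}
N(E)=\Tot\bigl(E^0\oplus(E^1)^{\vee}\bigr),\qquad
w_E(x,y)=\langle y,\partial x\rangle,\\
Z(E)=\{\partial x=0,\ \partial^{\vee}y=0\}\subset N(E).
\end{gather*}
Then $Z(E)$ is the fiberwise critical locus of $w_E$, so it contains
$\Crit(w_E)$. The lifts to $Z(E)$ of a morphism $g\colon Y\to\bB$ form the
set $H^0(Y,g^{\ast}E)\times H^{-1}(Y,g^{\ast}E^{\vee})$. Hence an
isomorphism $E\cong E'$ in $D^b(\bB)$ identifies $Z(E)$ with $Z(E')$.

\begin{prop}\label{prop:qis}
Let $E,E'$ be two such complexes, with an isomorphism $E\cong E'$ in
$D^b(\bB)$. Let $\uU\subset N(E)$ and $\uU'\subset N(E')$ be open substacks
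with $\uU\cap Z(E)=\uU'\cap Z(E')$. Then
$\MFs(\uU,w_E)\simeq\MFs(\uU',w_{E'})$.
\end{prop}

\begin{proof}
Let $C=Z(E)\setminus\uU$. By Theorem~\ref{thm:basic}~(ii), we may take
$\uU=N(E)\setminus C$ and $\uU'=N(E')\setminus C$. The isomorphism is
represented by quasi-isomorphisms $E\leftarrow P\to E'$, with $P$ a bounded
above complex of vector bundles. We may replace $P$ by
$\tau_{\ge 0}\tau_{\le 1}P$, whose two terms are locally free because $P$
has Tor-amplitude in $[0,1]$. So it suffices to treat a quasi-isomorphism
of complexes $f\colon E\to E'$. It gives an exact sequence
\begin{equation}\label{eq:cone}
0\to E^0\xrightarrow{(f,\partial)}E'^0\oplus E^1
\xrightarrow{(\partial',-f)}E'^1\to 0 .
\end{equation}
On $\widetilde{N}=\Tot(E'^0\oplus E^1\oplus(E^1)^{\vee}\oplus
(E'^1)^{\vee})$, with coordinates $(x',z,y,y')$, consider
\[
\widetilde{w}=\langle y',\partial'x'-fz\rangle+\langle y,z\rangle .
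\]
Let $\pi$ be the projection forgetting $y'$, and $\pi'$ the projection
forgetting $y$. By~\eqref{eq:cone}, the section $\partial'x'-fz$ on the
target of $\pi$ is regular with zero locus $N(E)$, and $\langle y,z\rangle$
restricts to $w_E$ there. The section $z$ on the target of $\pi'$ is
regular with zero locus $N(E')$, and $\langle y',\partial'x'-fz\rangle$
restricts to $w_{E'}$ there. We remove $C$ from each target and apply
Theorem~\ref{thm:knorrer}:
\[
\MFs(\uU,w_E)\simeq\MFs(\widetilde{N}\setminus\pi^{-1}(C),\widetilde{w}),
\qquad
\MFs(\uU',w_{E'})\simeq
\MFs(\widetilde{N}\setminus\pi'^{-1}(C),\widetilde{w}).
\]
The fiberwise critical locus of $\widetilde{w}$ is
\[
\widetilde{Z}=\{z=0,\ \partial'x'=0,\ \partial'^{\vee}y'=0,\
y=f^{\vee}y'\}.
\]
The maps $\pi$ and $\pi'$ send $\widetilde{Z}$ isomorphically to $Z(E)$ and
$Z(E')$, compatibly with the identification given by $f$. So the two open
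substacks of $\widetilde{N}$ above contain the same critical points. By
Theorem~\ref{thm:basic}~(ii), both have the same category as their
intersection.
\end{proof}

\section{Derived categories of Grassmannian flips}\label{sec:flip}
In this section, we carry out step (2). Intervals denote sets of integers.

\subsection{Grassmannian flips}
Let $A,B$ be vector bundles of ranks $a\ge b$ on a smooth stack $S$, and
let $T$ be an open substack of the total space of $\Hom(A,B)$. Let $\gG(d)$
be the smooth stack of diagrams
\[
A\xrightarrow{\alpha}V\xrightarrow{\beta}B,\qquad
\operatorname{rank}V=d,\quad\beta\alpha\in T .
\]
It has a morphism $\beta\alpha\colon\gG(d)\to T$. We denote by $\gG^+(d)$
the open substack where $\alpha$ is surjective, and by $\gG^-(d)$ the one
where $\beta$ is injective on fibers. The subcategory \emph{generated over
$T$} by some objects is the smallest thick subcategory which contains them
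and is stable under tensoring with pull-backs from $D^b(T)$.

For $I=\{i_1<\cdots<i_d\}\subset\ZZ$, let $V_I$ be the Schur power
$\Sigma^{\lambda}V$ with highest weight
$\lambda=(i_d-d+1,\ldots,i_2-1,i_1)$. We have
\begin{equation}\label{eq:shift}
V_I\otimes\det V=V_{I+1},\qquad V_I^{\vee}=V_{d-1-I},
\end{equation}
and each coordinate of each weight of $V_I$ lies in $[i_1,\,i_d-d+1]$. We
use two cases of Bott's theorem (see~\cite[Section~4.1]{Wey}).
\begin{enumerate}
\item[(B1)] Let $B$ be a vector space, $V$ the universal subbundle on
$\Gr(d,B)$, and $\nu_1\ge\cdots\ge\nu_d\ge d-b$. Then
$\dR\Gamma(\Sigma^{\nu}V^{\vee})$ is $\Sigma^{\nu}B^{\vee}$ if
$\nu_d\ge 0$, and is zero otherwise.
\item[(B2)] Let $\rho$ be the projection of the bundle $\PP(V)$ of lines
$L\subset V$, and let $V'=V/L$. For $J\subset\ZZ$ with $d-1$ elements,
$\rho_{\ast}(V'_{J-1}\otimes L^k)$ is zero if $k\in J$, and is
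$V_{J\cup\{k\}}[-\#\{j\in J:j<k\}]$ otherwise.
\end{enumerate}

\subsection{Window subcategories}
Let $\WW_c(d)\subset D^b(\gG(d))$ be the subcategory generated over $T$ by
the bundles $V_I$ with $I\subset[0,c)$. Over a point, the following is
in~\cite{DS}.

\begin{prop}\label{prop:window}
The restriction functors $\WW_b(d)\to D^b(\gG^-(d))$ and
$\WW_a(d)\to D^b(\gG^+(d))$ are equivalences.
\end{prop}

\begin{proof}
We prove the first claim without using $a\ge b$. The second then follows by
dualizing the diagrams $A\to V\to B$ and twisting by $(\det V)^{a-d}$,
using~\eqref{eq:shift}. If $d>b$ then both sides are zero, so let $d\le b$.

The stack $\gG^-(d)$ is open in a vector bundle over the Grassmann bundle
$\Gr(d,B)\to S$. By Kapranov's resolution of the diagonal~\cite{Kap}, the
bundles $V_I$ with $I\subset[0,b)$ generate $D^b(\Gr(d,B))$ over $S$. Hence
they generate $D^b(\gG^-(d))$ over $T$.

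For full faithfulness, we must show that for $I,J\subset[0,b)$ the bundle
$V_I^{\vee}\otimes V_J$ has the same push-forward to $T$ from $\gG(d)$ as
from $\gG^-(d)$. By flat base change we may assume that $S$ is a point and
$T=\Hom(A,B)$, and compare cohomology. After pushing forward along the
variable $\alpha$, we have to compare the cohomology of
$V_I^{\vee}\otimes V_J\otimes\Sym(A\otimes V^{\vee})$ on
$[\Hom(V,B)/\GL(V)]$ and on its open substack $\Gr(d,B)$. All coordinates
of the weights of this representation are at most $b-d$, so it is a sum of
representations $\Sigma^{\nu}V^{\vee}$ with $\nu_d\ge d-b$. By the Cauchy
formula, $(\Sigma^{\nu}V^{\vee}\otimes\Sym(V\otimes B^{\vee}))^{\GL(V)}$ is
$\Sigma^{\nu}B^{\vee}$ if $\nu_d\ge 0$, and is zero otherwise. This agrees
with (B1). The restriction of sections is injective, so it is an
isomorphism.
\end{proof}

\subsection{Categorified Hall products}
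Let $d\ge 1$. Let $\pP\subset\PP(V)$ be the locus over $\gG(d)$ of lines
$L\subset V$ with $\beta(L)=0$. Forgetting $L$, and passing to $V'=V/L$,
give morphisms over $T$
\[
\gG(d)\xleftarrow{\ p\ }\pP\xrightarrow{\ q\ }\gG(d-1).
\]
We also write $V'$ for the universal bundle on $\gG(d-1)$. As $p$ is
projective, we have a $D^b(T)$-linear functor
\[
\Phi=p_{\ast}q^{\ast}\colon D^b(\gG(d-1))\to D^b(\gG(d)).
\]
For $J\subset[1,\infty)$ with $d-1$ elements, $V_{J\cup\{0\}}$ and
$V'_{J-1}$ are the Schur powers of $V$ and $V'$ for the same partition. So
there is a surjection $p^{\ast}V_{J\cup\{0\}}\to q^{\ast}V'_{J-1}$. We
denote its adjoint by $\eta\colon V_{J\cup\{0\}}\to\Phi(V'_{J-1})$.

\begin{lem}\label{lem:koszul}
For $J\subset[1,\infty)$, the object $\Phi(V'_{J-1})$ has a finite
filtration whose graded pieces are, up to shift,
\[
V_{J\cup\{k\}}\otimes{\textstyle\bigwedge^k}B^{\vee},\qquad
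0\le k\le b,\quad k\notin J,
\]
each occurring once. The piece with $k=0$ is included by $\eta$.
\end{lem}

\begin{proof}
The substack $\pP\subset\PP(V)$ is the zero locus of the regular section
$\beta|_L$ of $L^{-1}\otimes B$. Its Koszul complex has terms
$L^k\otimes\bigwedge^kB^{\vee}$. We tensor it with $V'_{J-1}$ and apply
(B2) to each term.
\end{proof}

\begin{lem}\label{lem:weight}
Let $\eE\in D^b(\gG(d-1))$.
\begin{enumerate}
\item[(i)] If $I\subset[1,\infty)$, then $\Hom^{\ast}(V_I,\Phi(\eE))=0$.
\item[(ii)] If $I\subset(-\infty,b)$, then $\Hom^{\ast}(\Phi(\eE),V_I)=0$.
\item[(iii)] The functor $\Phi$ is fully faithful on $\WW_c(d-1)$ for every
$c$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\gG(d-1)\times B\CC^{\ast}$, where the second factor records $L$, the
stack $\pP$ is $[\Hom(A,L)/\Hom(V',L)]$. The push-forward of $\oO_{\pP}$ to
this base is a complex with terms
$\bigwedge^i(V'\otimes L^{-1})\otimes\Sym(A\otimes L^{-1})$. Taking
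$\CC^{\ast}$-invariants, we obtain $q_{\ast}\oO=\oO$ and $q_{\ast}L^k=0$
for $k<0$. Thus $q^{\ast}$ is fully faithful, and
\begin{equation}\label{eq:weight}
\Hom^{\ast}(q^{\ast}\eE_1\otimes L^{k_1},\,q^{\ast}\eE_2\otimes L^{k_2})=0
\quad\text{for }k_1>k_2
\end{equation}
and all $\eE_1,\eE_2\in D^b(\gG(d-1))$. The bundle $p^{\ast}V_I$ is
filtered by bundles of the form $q^{\ast}(-)\otimes L^k$ with
$\min I\le k\le\max I-d+1$.

In (i) all these $k$ are positive, so the claim follows
from~\eqref{eq:weight} by adjunction. For (ii), the right adjoint $p^!$ of
$p_{\ast}$ is a shift of $p^{\ast}(-)\otimes\omega_p$, where
\[
\omega_p=L^{d-1-b}\otimes(\det V')^{-1}\otimes\det B .
\]
So the exponents of $L$ in $p^!V_I$ are at most $\max I-b<0$, and
\eqref{eq:weight} applies again.

For (iii), let $J\subset[1,\infty)$ and consider
\[
\Hom^{\ast}(V'_{J-1},\eE)\xrightarrow{\ \Phi\ }
\Hom^{\ast}(\Phi(V'_{J-1}),\Phi(\eE))\xrightarrow{\ \eta^{\ast}\ }
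\Hom^{\ast}(p^{\ast}V_{J\cup\{0\}},q^{\ast}\eE).
\]
The kernel of $p^{\ast}V_{J\cup\{0\}}\to q^{\ast}V'_{J-1}$ involves only
positive powers of $L$. So the composition is bijective,
by~\eqref{eq:weight} and the full faithfulness of $q^{\ast}$. The second
map is bijective, since (i) applies to the cone of $\eta$ by
Lemma~\ref{lem:koszul}. Hence the first map is bijective for every $\eE$,
and (iii) follows by $D^b(T)$-linearity.
\end{proof}

\subsection{Semiorthogonal decompositions under Grassmannian flips}
We set $\Phi_j=\Phi(-)\otimes(\det V)^j$.

\begin{prop}\label{prop:step}
Let $d\ge 1$ and $c\ge b$, and put $\dD_j=\Phi_j(\WW_{c-1-j}(d-1))$. There
is a semiorthogonal decomposition
\[
\WW_c(d)=\langle\WW_b(d),\dD_0,\dD_1,\ldots,\dD_{c-b-1}\rangle .
\]
\end{prop}

\begin{proof}
Let $0\le j<c-b$. The category $\dD_j$ is generated over $T$ by the objects
$K_{j,J}=\Phi_j(V'_{J-j-1})$ with $J\subset(j,c)$. By
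Lemma~\ref{lem:koszul}, the graded pieces of $K_{j,J}$ are, up to shift,
\begin{equation}\label{eq:pieces}
V_{J\cup\{k\}}\otimes{\textstyle\bigwedge^{k-j}}B^{\vee},\qquad
j\le k\le j+b,\quad k\notin J .
\end{equation}
Each set $J\cup\{k\}$ here lies in $[j,c)$. So $\dD_j\subset\WW_c(d)$, and
$\Hom(\dD_j,\dD_{j'})=0$ for $j>j'$ by Lemma~\ref{lem:weight}~(i). We have
$\Hom(\dD_j,\WW_b(d))=0$ by Lemma~\ref{lem:weight}~(ii), and $\dD_j$ is
thick by Lemma~\ref{lem:weight}~(iii).

Let $\dD$ be the right hand side. It remains to show that $V_I\in\dD$ for
all $I\subset[0,c)$. We use that the coefficient $\bigwedge^{k-j}B^{\vee}$
in~\eqref{eq:pieces} is a line bundle for $k=j$ and for $k=j+b$.

We first show that $V_I\in\dD$ for $I\subset[j,j+b)$, by induction on
$j=0,\ldots,c-b$. The case $j=0$ is the definition of $\WW_b(d)$. In
passing from $j$ to $j+1$, the new sets are $I=J\cup\{j+b\}$ with
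$J\subset(j,j+b)$. The object $K_{j,J}$ lies in $\dD$, and so do its pieces
with $k<j+b$, by induction. Hence $V_I\in\dD$.

We now treat any $I\subset[0,c)$, by descending induction on $j=\min I$.
The case $j\ge c-b$ has just been proved. If $j<c-b$, put
$J=I\setminus\{j\}$. The object $K_{j,J}$ lies in $\dD$, and so do its
pieces with $k>j$, by induction. Hence $V_I\in\dD$.
\end{proof}

\begin{thm}\label{thm:flip}
There is a $D^b(T)$-linear semiorthogonal decomposition
\[
D^b(\gG^+(d))=\left\langle D^b(\gG^-(d-l))_{j_{\bullet}} :
j_{\bullet}=(j_1,\ldots,j_l)\in\JJ_{a-b},\ l\le d\right\rangle,
\]
with no morphisms from the summand $j_{\bullet}$ to the summand
$j'_{\bullet}$ if $j_{\bullet}\succ j'_{\bullet}$. For any function $w$ on
$T$, the same decomposition holds with $\MFs(-,w)$ in place of $D^b(-)$.
\end{thm}

\begin{proof}
Let $c\ge b$. The smallest element of $\JJ_{c-b}$ is the empty sequence.
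The others are ordered first by $j_1\in[0,c-b)$. For fixed $j_1$, the map
$j_{\bullet}\mapsto(j_2-j_1,\ldots,j_l-j_1)$ is an order preserving
bijection onto $\JJ_{c-1-j_1-b}$. So Proposition~\ref{prop:step} and
induction on $d$ decompose $\WW_c(d)$, in the stated order, into the
subcategories
\[
\Phi_{j_1}\Phi_{j_2-j_1}\cdots\Phi_{j_l-j_{l-1}}(\WW_b(d-l)),\qquad
j_{\bullet}\in\JJ_{c-b},\quad l\le d .
\]
Each is equivalent to $\WW_b(d-l)$ by Lemma~\ref{lem:weight}~(iii). The
first claim follows by taking $c=a$ and using
Proposition~\ref{prop:window}. For the second, we replace $S,T$ by
$S\times\Aff^2$, $T\times\Aff^2$ and apply Lemma~\ref{lem:transfer} to
$w+t_1t_2$.
\end{proof}

\section{Categorical Donaldson-Thomas theory for the resolved conifold}
In this section, we carry out step (3) and prove Theorems~\ref{thm:PT}
and~\ref{thm:main}.

\subsection{Vector bundles on $\PP^1$ and Kronecker modules}
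Let $x_1,x_2$ be homogeneous coordinates on $\PP^1$. The \emph{degrees} of
a vector bundle $\bigoplus_i\oO(k_i)$ are the integers $k_i$. A
\emph{Kronecker module} $M$ is a pair of linear maps
$b_1,b_2\colon M_1\to M_0$ of finite dimensional vector spaces. Its
\emph{pencil} is
\[
x_2b_1-x_1b_2\colon M_1\otimes\oO(-1)\to M_0\otimes\oO,
\]
and we denote the cokernel by $F_M$. A globally generated vector bundle $F$
gives the Kronecker module $\Gamma(F)$, with $\Gamma(F)_0=H^0(F)$,
$\Gamma(F)_1=H^0(F(-1))$ and $b_i=x_i$. We use Kronecker's classification
of pencils (see~\cite[Chapter~XII]{Gan}) in the following form.
\begin{enumerate}
\item[(K1)] The functors $F\mapsto\Gamma(F)$ and $M\mapsto F_M$ are inverse
equivalences between globally generated vector bundles and Kronecker
modules whose pencil is injective at every point of $\PP^1$. By cohomology
and base change, this also holds in families.
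\item[(K2)] An indecomposable Kronecker module $M$ is either
$\Gamma(\oO(k))$ with $k\ge 0$, or has $\dim M_1\ge\dim M_0$ and $F_M$
torsion (possibly zero).
\end{enumerate}
For Kronecker modules $M,M'$ and a linear map $a\colon M_0\to M'_1$, we set
\[
\partial(a)=b_2ab_1-b_1ab_2\colon M_1\to M'_0 .
\]
Then $w=\Tr(a_2\,\partial(a_1))=-\Tr(a_1\,\partial(a_2))$, so every
critical point of $w$ satisfies
\begin{equation}\label{eq:rel}
\partial(a_1)=\partial(a_2)=0 .
\end{equation}

\begin{lem}\label{lem:pencil}
Let $F$ be a globally generated vector bundle and $M$ a Kronecker module.
\begin{enumerate}
\item[(i)] The maps $a\colon M_0\to\Gamma(F)_1$ with $\partial(a)=0$ are
exactly those induced by morphisms $F_M\to F(-1)$.
\item[(ii)] For $M=\Gamma(F)$, the complex
$\partial\colon\Hom(M_0,M_1)\to\Hom(M_1,M_0)$ represents
$\dR\Hom(F,F(-1))$, also in families.
\item[(iii)] In \textup{(ii)}, the Serre pairing of
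$\phi\colon F\to F(-1)$ with the class of $g\in\Hom(M_1,M_0)$ is
$\Tr(H^0(\phi)\,g)$, for an isomorphism $H^1(\oO(-2))\cong\CC$ independent
of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\partial$ is obtained by applying $\Hom(-,F(-1))$ to the pencil of
$M$. This gives (i). It also gives (ii), since the pencil of $\Gamma(F)$
resolves $F$ and $H^1(F(-1))=H^1(F)=0$. Part (iii) is checked in
Subsection~\ref{subsec:serre}.
\end{proof}

\subsection{Wall-chamber structure}
A \emph{quadruple} $(F,s,\phi_1,\phi_2)$ consists of a vector bundle $F$ on
$\PP^1$, a section $s\in H^0(F)$ and two maps $\phi_i\colon F\to F(-1)$. We
attach to it the sheaf
\[
K=\Cok\bigl((s,\phi_1,\phi_2)\colon\oO\oplus F(1)^{\oplus 2}\to F\bigr).
\]
Thus $\Hom(K,\oO(k))$ consists of the maps $f\colon F\to\oO(k)$ with $fs=0$
and $f\phi_1=f\phi_2=0$.

\begin{defi}
For an integer $h\ge-1$, a quadruple is \emph{$h$-stable} if all degrees of
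$F$ are at most $h$ and $\Hom(K,\oO(h))=0$.
\end{defi}

\begin{lem}\label{lem:gg}
The bundle $F$ of an $h$-stable quadruple is globally generated.
\end{lem}

\begin{proof}
Suppose that the least degree $k$ of $F$ is negative, and let
$f\colon F\to\oO(k)$ be a projection. Then $fs=0$ since $k<0$, and
$f\phi_i=0$ since $\Hom(F,\oO(k-1))=0$. As $\oO(k)\subset\oO(h)$, this
contradicts $h$-stability.
\end{proof}

By (K1) and Lemma~\ref{lem:pencil}~(i), quadruples with $F$ globally
generated are the same as representations of $Q^{\dag}$, of dimension one
at $\infty$, which satisfy~\eqref{eq:rel} and have pointwise injective
pencil. Here $(V_0,V_1,b_1,b_2)=\Gamma(F)$ and $a_i=H^0(\phi_i)$.

For a $Q$-representation or Kronecker module $M$, we write
$\theta(M)=\theta_0\dim M_0+\theta_1\dim M_1$. By definition, a point of
$\mM(v)$ is $\theta$-semistable if its underlying $Q$-representation
satisfies:
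\begin{enumerate}
\item[(S1)] every subrepresentation $M'$ has $\theta(M')\le 0$;
\item[(S2)] every quotient representation $M''$ in which $s$ maps to zero
has $\theta(M'')\ge 0$.
\end{enumerate}
The following is a variant of the description of chambers in~\cite{NN}.

\begin{prop}\label{prop:stability}
Let $\theta$ be as in~\eqref{eq:theta} with $\mu\notin\ZZ$, and let
$h=\lfloor\mu\rfloor$. A point of $\mM(v)$ satisfying~\eqref{eq:rel} is
$\theta$-semistable if and only if it is given by an $h$-stable quadruple.
\end{prop}

\begin{proof}
We have $\theta(M)=(1+\mu)(\dim M_1-\dim M_0)+\dim M_0$. By (K2), this is
negative for $\Gamma(\oO(k))$ with $0\le k\le h$, and positive for every
other indecomposable Kronecker module. We also note:
\begin{enumerate}
\item[$(\ast)$] if the degrees of $F$ lie in $[0,h]$, then $\theta$ is
negative on every non-zero Kronecker submodule of $\Gamma(F)$.
\end{enumerate}
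Indeed, by (K1) such a submodule is a sum of modules $\Gamma(\oO(k))$ with
$\Hom(\oO(k),F)\neq 0$, so that $k\le h$.

Write the Kronecker module of the given point as $M'\oplus\Gamma(F)$, where
$M'$ is the sum of the indecomposable summands with $\theta>0$. Then $F$
has degrees in $[0,h]$, while $F_{M'}$ is a sum of torsion sheaves and line
bundles of degree greater than $h$. So $\Hom(F_{M'},F(-1))=0$. By
Lemma~\ref{lem:pencil}~(i), the component $M'_0\to\Gamma(F)_1$ of each
$a_i$ vanishes, so $M'$ is a $Q$-subrepresentation. Together with $(\ast)$,
this shows that (S1) is equivalent to $M'=0$.

Assume $M'=0$, so that the point is a quadruple. Let $f\colon F\to\oO(h)$
be a non-zero element of $\Hom(K,\oO(h))$. The kernel of $\Gamma(f)$
contains $s$ and the images of the $a_i$, so it is a $Q$-subrepresentation.
The quotient is a non-zero Kronecker submodule of $\Gamma(\oO(h))$, and
violates (S2) by $(\ast)$.

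Conversely, let $M''$ violate (S2). Its Kronecker module has a summand
$\Gamma(\oO(k))$ with $k\le h$, and we take $k$ minimal. Then
$\Hom(F_{M''},\oO(k-1))=0$. By Lemma~\ref{lem:pencil}~(i), the projection
$M''\to\Gamma(\oO(k))$ kills the images of the $a_i$. So the composition
$\Gamma(F)\to M''\to\Gamma(\oO(k))$ gives a non-zero map
$K\to\oO(k)\subset\oO(h)$.
\end{proof}

\begin{cor}\label{cor:stab}
For $\theta$ as in Proposition~\ref{prop:stability}, we have
$\MF(\mM^{\theta}(v),w)\simeq\MFs(\mM^{\theta}(v),w)$.
\end{cor}

\begin{proof}
By~\eqref{eq:stab}, we may assume that $v\neq 0$, that $\mM^{\theta}(v)$ is
non-empty and that $w$ vanishes identically. Then every point of
$\mM^{\theta}(v)$ is an $h$-stable quadruple, so $v_0>v_1$. As $w\neq 0$
for $v_0\ge 2$ and $v_1\ge 1$, we get $v_1=0$. Thus $F$ is trivial,
$\phi_i=0$, and $K$ is free. Stability forces $K=0$, so
$\mM^{\theta}(v)=[\CC^{\ast}/\CC^{\ast}]$ is a point and~\eqref{eq:stab}
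applies.
\end{proof}

\subsection{The wall-crossing as a Grassmannian flip}
We fix $m\ge 1$ and $v\in\ZZ^2$, and put
\begin{equation}\label{eq:de}
d=mv_0-(m+1)v_1,\qquad e=(m-1)v_0-mv_1 .
\end{equation}
Replacing $v$ by $v-ls_m$ replaces $(d,e)$ by $(d-l,e)$. On the stack of
vector bundles $F$ of rank $v_0-v_1$ and total degree $v_1$, consider the
perfect complex
\begin{equation}\label{eq:complex}
\dR\Gamma(F)\oplus\dR\Hom(F,F(-1)).
\end{equation}
We give two presentations of it.

\subsubsection*{The first presentation}
Over the open substack of globally generated bundles,
Lemma~\ref{lem:pencil}~(ii) presents~\eqref{eq:complex} as
\[
E=\bigl[V_0\oplus\Hom(V_0,V_1)\xrightarrow{(0,\partial)}
\Hom(V_1,V_0)\bigr].
\]
By (K1), $N(E)$ is the open substack of $\mM(v)$ where the pencil is
pointwise injective. Here $a_2$ is the coordinate dual to $\Hom(V_1,V_0)$,
and $w_E=w$.

\subsubsection*{The second presentation}
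Over the open substack of bundles with degrees at most $m-1$, the bundle
$G=F^{\vee}(m-1)$ is globally generated. Let
$\beta_1,\beta_2\colon U_0\to U_1$ be the transpose of $\Gamma(G)$, so that
\[
U_0^{\vee}=\Hom(F,\oO(m-1)),\qquad U_1^{\vee}=\Hom(F,\oO(m-2)).
\]
These spaces have dimensions $d$ and $e$. The dual of the pencil of
$\Gamma(G)$ gives a resolution
\begin{equation}\label{eq:res}
0\to F\to U_0\otimes\oO(m-1)\xrightarrow{x_2\beta_1-x_1\beta_2}
U_1\otimes\oO(m)\to 0 .
\end{equation}
We compute $\dR\Gamma(F)$ from~\eqref{eq:res}. We identify
$\dR\Hom(F,F(-1))$ with $\dR\Hom(G,G(-1))$ by transposition, and apply
Lemma~\ref{lem:pencil}~(ii) to $G$. Writing $\CC^{k+1}=H^0(\oO(k))^{\vee}$,
we obtain the presentation
\[
E'=\bigl[\Hom(\CC^m,U_0)\oplus\Hom(U_1,U_0)\to
\Hom(\CC^{m+1},U_1)\oplus\Hom(U_0,U_1)\bigr].
\]
By (K1) for $G$, the stack $N(E')$ parametrizes spaces $U_0,U_1$ of
dimensions $d,e$ with maps
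\[
\sigma\colon\CC^m\to U_0,\quad\alpha_1,\alpha_2\colon U_1\to U_0,\quad
\beta_1,\beta_2\colon U_0\to U_1,\quad\tau\colon U_1\to\CC^{m+1},
\]
such that $x_2\beta_1-x_1\beta_2$ is surjective at every point of $\PP^1$.
The dual coordinates are $\tau$ and $\alpha_2$, and $w_{E'}$ is
\begin{equation}\label{eq:wprime}
w'=\langle\tau,(x_2\beta_1-x_1\beta_2)\sigma\rangle+
\Tr(\beta_1\alpha_1\beta_2\alpha_2-\beta_2\alpha_1\beta_1\alpha_2).
\end{equation}

We now apply Section~\ref{sec:flip} with $V=U_0$,
$\alpha=(\sigma,\alpha_1,\alpha_2)$, $\beta=(\beta_1,\beta_2)$ and
\[
S=[\Hom(U_1,\CC^{m+1})/\GL(U_1)],\qquad
A=\CC^m\oplus U_1^{\oplus 2},\qquad B=U_1^{\oplus 2}.
\]
Let $T\subset\Tot_S\Hom(A,B)$ be the open locus of pairs
$\gamma_1,\gamma_2\colon A\to U_1$ such that $x_2\gamma_1-x_1\gamma_2$ is
surjective at every point of $\PP^1$. If $\beta\alpha\in T$, then
$x_2\beta_1-x_1\beta_2$ is pointwise surjective too. Hence $\gG(d)$ is an
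open substack of $N(E')$.

The expression~\eqref{eq:wprime} involves only $\tau$ and $\beta\alpha$, so
it defines a function $w'$ on $T$. The data $(S,A,B,T,w')$ depend on $m$
and $e$, but not on $d$. If $d<0$ or $e<0$, there are no bundles with
degrees at most $m-1$, and we take $N(E')$ and $\gG(d)$ to be empty.

\begin{prop}\label{prop:global}
There are equivalences
$\MF(\mM^{\theta_{\pm}}(v),w)\simeq\MFs(\gG^{\pm}(d),w')$.
\end{prop}

\begin{proof}
Put $h_+=m-1$ and $h_-=m-2$. By Serre duality,
$\Ext^1(F,F(-1))^{\vee}=\Hom(F,F(-1))$. So for either presentation, a point
of $Z(E)$ or $Z(E')$ is a quadruple $(F,s,\phi_1,\phi_2)$ together with an
element of $H^1(F)^{\vee}$. In the first presentation $a_i=H^0(\phi_i)$,
where for $i=2$ we use Lemma~\ref{lem:pencil}~(iii). Transposition
preserves the Serre pairing. So the same lemma for $G$ shows that, at a
point of $Z(E')$, the transpose of $\alpha$ is
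\begin{align*}
\alpha^{\vee}\colon\Hom(F,\oO(m-1))&\to
H^0(\oO(m-1))\oplus\Hom(F,\oO(m-2))^{\oplus 2},\\
f&\mapsto(fs,f\phi_1,f\phi_2).
\end{align*}
We also have $\beta^{\vee}(f_1,f_2)=x_1f_1+x_2f_2$. This gives three
statements about a point of $Z(E')$.
\begin{itemize}
\item The map $\alpha$ is surjective if and only if $\Hom(K,\oO(m-1))=0$,
as this space is the kernel of $\alpha^{\vee}$.
\item The map $\beta$ is injective if and only if $F$ has no summand
$\oO(m-1)$, as this is when $\beta^{\vee}$ is surjective.
\item We have $\beta\alpha\in T$ if and only if $\Hom(K,\oO(m-2))=0$.
Indeed, at any point of $\PP^1$ the transpose of
$(x_2\beta_1-x_1\beta_2)\alpha$ is $f\mapsto\alpha^{\vee}(\ell f)$ for a
non-zero linear form $\ell$, and its kernel is $\Hom(K,\oO(m-2))$.
\end{itemize}
The first vanishing implies the third. Hence a point of $Z(E')$ lies in
$\gG^{\pm}(d)$ if and only if its quadruple is $h_{\pm}$-stable. By
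Proposition~\ref{prop:stability}, a point of $Z(E)$ lies in
$\mM^{\theta_{\pm}}(v)$ under exactly the same condition.

Let $\bB$ be the open substack of bundles with degrees in $[0,m-1]$. It is
a smooth stack by (K1), and both presentations are defined on it. We set
\[
\uU=\mM^{\theta_{\pm}}(v)\cap N(E|_{\bB}),\qquad
\uU'=\gG^{\pm}(d)\cap N(E'|_{\bB}).
\]
By Lemma~\ref{lem:gg}, every $h_{\pm}$-stable quadruple lies over $\bB$. So
$\uU'$ contains all critical points of $w'$ on $\gG^{\pm}(d)$. Likewise,
by~\eqref{eq:rel} and Proposition~\ref{prop:stability}, $\uU$ contains all
critical points of $w$ on $\mM^{\theta_{\pm}}(v)$. We have shown that
$\uU\cap Z(E)=\uU'\cap Z(E')$. Theorem~\ref{thm:basic}~(ii) and
Proposition~\ref{prop:qis} now give
\[
\MFs(\mM^{\theta_{\pm}}(v),w)\simeq\MFs(\uU,w)\simeq\MFs(\uU',w')
\simeq\MFs(\gG^{\pm}(d),w'),
\]
and we conclude by Corollary~\ref{cor:stab}.
\end{proof}

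\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d<0$ or $e<0$, then all the categories in the statement vanish by
Proposition~\ref{prop:global}. Otherwise, since
$\operatorname{rank}A-\operatorname{rank}B=m$, Theorem~\ref{thm:flip} gives
\[
\MFs(\gG^+(d),w')=\left\langle\MFs(\gG^-(d-l),w')_{j_{\bullet}} :
j_{\bullet}=(j_1,\ldots,j_l)\in\JJ_m,\ l\le d\right\rangle
\]
in the required order. By Proposition~\ref{prop:global} for $v$, the left
hand side is $\MF(\mM^{\theta_+}(v),w)$. By the same proposition for
$v-ls_m$, the category $\MF(\mM^{\theta_-}(v-ls_m),w)$ is
$\MFs(\gG^-(d-l),w')$ for $l\le d$, and is zero for $l>d$.
\end{proof}

\subsection{Semiorthogonal decompositions of categorical stable pair
theory}\label{subsec:PT}
Following~\cite{Toda}, the categorical PT invariant is
\[
\mathcal{DT}(P_n(X,\beta))=\MF(\mM^{\theta}(n,n-\beta),w),
\]
where $\theta=(-1+\varepsilon,1+\varepsilon)$ with $0<\varepsilon\ll 1$.
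Up to scale this is~\eqref{eq:theta} with $\mu\gg 0$, and we may take
$\mu\notin\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:PT}]
By Proposition~\ref{prop:global}, the category $\MF(\mM^{\theta}(v),w)$
depends only on the chamber of $\theta$. For $-1<\mu<0$ both entries of
$\theta$ are positive. Then $\mM^{\theta}(v)$ is a point for $v=0$, and is
empty otherwise by (S1).

We apply Theorem~\ref{thm:main} at the walls $W_m,\ldots,W_1$ in turn. For
$m-1<\mu<m$, this decomposes $\MF(\mM^{\theta}(v),w)$ into copies of
$\MF(\Spec\CC,0)$. They are indexed, in lexicographic order, by the
elements of $\JJ_m\times\cdots\times\JJ_1$ whose lengths $l_m,\ldots,l_1$
satisfy $\sum_il_is_i=v$. For $v=(n,n-\beta)$ this condition reads
$\sum_il_i\cdot(i,1)=(n,\beta)$. There are $\prod_i\binom{i}{l_i}$ elements
with given lengths, so for $m\ge n$ the number of summands is
$a_{n,\beta}$.
\end{proof}

\section{Some technical lemmas}
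This section contains the two verifications left open above.

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{subsec:transfer}
Let $\cC$ be an idempotent complete $\CC[t]$-linear stable
$\infty$-category. Let $\cC_0$ be the category of modules in $\cC$ over the
$\CC[t]$-algebra $\CC=\CC[t]/(t)$. Let $\Sg(\cC)$ be the Verdier quotient
of $\cC_0$ by the thick subcategory generated by the free modules
$\CC\otimes_{\CC[t]}\eE$, for $\eE\in\cC$.

Take $\cC=D^b(\yY)$, and let $\iota\colon\yY_0\to\yY$ be the inclusion. As
$\iota$ is affine and $w$ is flat, quasi-coherent complexes on $\yY_0$ are
the same as $\CC$-modules in quasi-coherent complexes on $\yY$. Such a
complex is bounded coherent if and only if its push-forward is, so
$\cC_0=D^b(\yY_0)$. The free modules are the objects $\iota^{\ast}\eE$. On
both $\yY$ and $\yY_0$, the quasi-coherent derived category is compactly
generated and its compact objects are the perfect complexes
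(see~\cite[Section~3]{BFN}). Since $\iota_{\ast}$ is conservative, the
objects $\iota^{\ast}\eE$ are compact generators, so their thick closure is
$\Perf(\yY_0)$. Hence $\Sg(D^b(\yY))\simeq\MF(\yY,w)$ by
Theorem~\ref{thm:basic}~(i).

It remains to see that $\Sg$ preserves linear semiorthogonal
decompositions. By induction it suffices to treat
$\cC=\langle\cC_1,\cC_2\rangle$. The inclusion $i_1$ has a left adjoint
$i_1^{\ast}$, and the inclusion $i_2$ has a right adjoint $i_2^!$. These
adjunctions are $\CC[t]$-linear, because perfect $\CC[t]$-modules are
dualizable. The decomposition amounts to the relations
\[
i_1^{\ast}i_1\xrightarrow{\sim}\mathrm{id},\qquad
\mathrm{id}\xrightarrow{\sim}i_2^!i_2,\qquad i_2^!i_1=0,
\]
together with the cofiber sequence
$i_2i_2^!\to\mathrm{id}\to i_1i_1^{\ast}$. Linear functors and their linear
natural transformations act on $\CC$-modules, and linear functors preserve
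free modules. So the adjunctions, the relations and the cofiber sequence
all pass to $\Sg$. This gives
$\Sg(\cC)=\langle\Sg(\cC_1),\Sg(\cC_2)\rangle$. \qed

\subsection{Proof of Lemma~\ref{lem:pencil} (iii)}\label{subsec:serre}
Let $\delta\colon F\to M_1\otimes\oO(-1)[1]$ be the class of the resolution
of $F$ by its pencil. We suppress twists of morphisms, and signs which do
not depend on $F$. We view $g$ as a map $M_1\otimes\oO(-1)\to F(-1)$, so
that its class in $\Ext^1(F,F(-1))$ is $g\delta$. Its Serre pairing with
$\phi$ is
\[
\Tr(\phi g\delta)=\Tr(\delta\phi g)\in H^1(\oO(-2)).
\]
Here $\delta\phi g\in\End(M_1)\otimes H^1(\oO(-2))$ is the composition
\[
M_1\xrightarrow{\ g\ }H^0(F)\xrightarrow{H^0(\phi)}H^0(F(-1))=M_1
\xrightarrow{\ \delta\ }M_1\otimes H^1(\oO(-2)).
\]
The last map is a connecting isomorphism, natural in $F$. Since
$M_1=\Hom(\oO(1),F)$, the Yoneda lemma shows that it is
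$\mathrm{id}\otimes\kappa$ for a generator $\kappa$ of $H^1(\oO(-2))$
independent of $F$. So the pairing is $\Tr(H^0(\phi)\,g)\,\kappa$. \qed

\end{document}
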